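\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title{A short proof of invariance and comparison for doubly-nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Melchionna's theorem on the existence of invariant solutions to doubly-nonlinear equations with nonconvex energy and nonpotential perturbation.

The known proof rests on the analysis of the Euler--Lagrange equation of the Weighted-Energy-Dissipation (WED) functional. We never use this equation, and only compare minimizers with explicit competitors. One fixed-point argument, set in the space of forces, then gives existence and invariance together. The invariant set need not be convex.

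The companion comparison principle follows from the same lemmas.
\end{abstract}

\noindent\textbf{AMS (MOS) subject classification:} 35B06, 35B51, 49J27.

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{P}
\begin{gathered}
\dd\psi(u')+\eta^1-\eta^2-f(u)=0\quad\text{a.e. in }(0,T),\\
\eta^1\in\partial\varphi^1(u),\qquad \eta^2\in\partial\varphi^2(u),\qquad u(0)=u_0,
\end{gathered}
\end{equation}
in a Banach space $V$. The functionals $\psi,\varphi^1,\varphi^2$ are convex, and $f:V\to V^*$ need not be a gradient. The case $\varphi^2=0$, $f=0$ is classical \cite{Co,CV}. Solutions may be nonunique, so a symmetry of the data need not pass to every solution. Melchionna \cite{Me} proved that it passes to at least one. His theorem also covers bounds and monotonicity, each property being written as $Ru=u$ for a map $R:V\to V$.

The hypothesis on $R$ is that it does not increase the WED functional
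\begin{equation}\label{wed}
I_{\eps,w}(z)=\int_0^T\ee^{-t/\eps}\big(\eps\psi(z')+\varphi^1(z)-\la w,z\ra\big)\,\dd t
\end{equation}
for suitable forces $w$. Functionals of this type were used by Ilmanen \cite{Il} and by Mielke and Ortiz \cite{MO}; see \cite{St} for a survey. One looks for an invariant curve $u_\eps$ that minimizes \eqref{wed} with $w=\dd\varphi^2(u_\eps)+f(u_\eps)$, and then lets $\eps\to0$.

The analytic part of this program is quoted in \cite{Me} from Akagi and Melchionna \cite{AM}. They start from the Euler--Lagrange equation of \eqref{wed}, an elliptic-in-time inclusion in a larger dual space. They test it with $u'$, which is a formal step. For both the equation and the justification of this step they rely on work of Akagi and Stefanelli \cite{AS1,AS2}. Estimates on the conjugate of $\psi$, Gronwall's lemma, and a fixed-point argument then settle the case $\varphi^2=0$. A further approximation restores $\varphi^2$. To this, \cite{Me} adds a second fixed-point argument on the set of invariant trajectories. We know of no other proof. The existence theories based on time discretization \cite{MRS} or on duality \cite{PRS} concern other variational structures, whereas the hypothesis on $R$ is a statement about \eqref{wed}.

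We replace this whole chain by four short lemmas, quoting nothing from the WED literature. There are three simplifications.
\begin{enumerate}
\item[i)] A variational inequality takes the place of the Euler--Lagrange equation. Tested with the delayed minimizer it gives the energy estimate, and tested with constants it identifies the limit.
\item[ii)] A weight $\ee^{-\lambda t}$ in that estimate absorbs $\varphi^2$ and $f$ at once. No Gronwall argument is needed, and $\eps$ is the only regularization parameter.
\item[iii)] Since \eqref{wed} is affine in $w$, the forces for which $R$ does not increase it form a convex set. One application of Schaefer's theorem on this set gives existence and invariance. In particular, the convexity and scaling assumptions of \cite{Me} on the invariant set can be dropped.
\end{enumerate}

Several ingredients are borrowed. Deducing invariance from the uniqueness of minimizers, and comparison from a lattice inequality, are the ideas of \cite{Me}. The competitors in Lemma \ref{ineq} come from B\"ogelein, Duzaar, and Marcellini \cite{BDM}, who treat quadratic dissipation. Our delay is a variant of their mollification in time and of the inner variations in \cite{RSSS,ST}. Exponential weights as a substitute for Gronwall's lemma go back to Bielecki, and weighted energy balances also appear in \cite{PRS}. The identification of $\dd\psi(u')$ is the usual one \cite{Co,CV}. Iterating on the right-hand side is a common device as well; see also \cite[Section 6]{AM} for an alternative fixed-point scheme. What we add is the observation in iii), and the use of these tools to obtain strong solutions of \eqref{P} directly from minimality.

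Section \ref{main} contains the statements and proofs, and Section \ref{appl} an example. The standard facts that we use are proved in the Appendix.

\section{Notation, assumptions, and main results}\label{main}

We write $|\cdot|$ for the norms of $V$ and $V^*$, $\la\cdot,\cdot\ra$ for their pairing, $\partial$ for the subdifferential in $V$, and $\dd$ for the Fr\'echet differential. Fix $p,m\in(1,\infty)$, with conjugate exponents $p',m'$. We abbreviate $L^p=L^p(0,T;V)$ and $L^{p'}=L^{p'}(0,T;V^*)$. Integrals without limits are over $(0,T)$, and curves in $W^{1,p}(0,T;V)$ are taken continuous. The following assumptions are those of \cite{Me}.
\begin{description}
\item[(A1)] $V$ is uniformly convex, $X$ is a reflexive Banach space compactly and densely embedded in $V$, and $u_0\in X$.
\item[(A2)] $\psi:V\to[0,\infty)$ is convex and Fr\'echet differentiable, with
\[
|a|^p\le C(\psi(a)+1),\qquad |\dd\psi(a)|^{p'}\le C(|a|^p+1).
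\]
\item[(A3)] $\varphi^1:V\to[0,\infty]$ is lower semicontinuous (l.s.c.) and strictly convex, with domain $X$. For $a\in X$ and $\eta\in\partial_X\varphi^1(a)$,
\[
|a|_X^m\le C(\varphi^1(a)+1),\qquad |\eta|_{X^*}^{m'}\le C(|a|_X^m+1).
\]
\item[(A4)] $\varphi^2:V\to[0,\infty]$ is convex and l.s.c., and $\varphi^2\le k\varphi^1+C$ on $X$ for some $k\in[0,1)$.
\item[(A5)] $|f(a)|^{p'}\le C(|a|^p+1)$, and $f:L^p\to L^{p'}$ is continuous.
\end{description}

\begin{definition}[Strong solution]\label{sol}
A \emph{strong solution} is a curve $u\in W^{1,p}(0,T;V)\cap L^m(0,T;X)$ satisfying \eqref{P} with $\dd\psi(u'),\eta^1,\eta^2\in L^{p'}$ and $\eta^1\in L^{m'}(0,T;X^*)$.
\end{definition}

Set $K(u_0)=\{z\in W^{1,p}(0,T;V):z(0)=u_0\}$ and
\[
\mathcal E(z)=\int\big(|z'|^p+\varphi^1(z)\big),\qquad K_M=\{z\in K(u_0):\mathcal E(z)\le M\}.
\]
For $w\in L^{p'}$, the functional $I_{\eps,w}$ is given by \eqref{wed} on $K(u_0)$ and equals $+\infty$ elsewhere. By (A3), a curve $z\in K(u_0)$ has $\mathcal E(z)<\infty$ exactly when $z\in L^m(0,T;X)$; see the Appendix. So $I_{\eps,w}$ is the functional of \cite{Me}. Moreover, if $u\in K_M$, the two conditions involving $X$ in Definition \ref{sol} follow from (A3) and the other conditions.

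\subsection{Main result 1: qualitative properties}

For this result, as in \cite{Me}, $\varphi^2$ is finite and Fr\'echet differentiable on $V$. Being convex, it is then of class $C^1$. Hence
\[
F=\dd\varphi^2+f:\ C([0,T];V)\to L^{p'}
\]
is continuous. Fix a sequence $\eps_n\downarrow0$. For a map $R:V\to V$, let $V_R=\{a\in V:Ra=a\}$ and consider the following conditions.
\begin{description}
\item[(R1)] $V_R$ is closed and contains $u_0$.
\item[(R2)] For each $\eps=\eps_n$, one of the following holds for all $z\in K(u_0)$:
\begin{align}
I_{\eps,F(v)}(Rz)&\le I_{\eps,F(v)}(z)\quad\text{for all }v\in C([0,T];V_R),\label{Ra}\\
I_{\eps,F(z)}(Rz)&\le I_{\eps,F(z)}(z).\label{Rb}
\end{align}
The same alternative is required for all $z$.
\end{description}

\begin{theorem}[Existence of invariant solutions]\label{inv}
Assume \emph{(A1)--(A5)}, and let $\varphi^2$ be Fr\'echet differentiable on $V$. Let $\mathcal R$ be any family of maps satisfying \emph{(R1)--(R2)}. Then \eqref{P} has a strong solution $u$ such that $Ru(t)=u(t)$ for all $t\in[0,T]$ and all $R\in\mathcal R$.
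\end{theorem}

For one map this gives \cite[Theorem 2]{Me}, and for two maps it gives the result on compositions, \cite[Corollary 3]{Me}. Those statements assume in addition that $V_R$ is convex, that $R$ preserves $W^{1,p}(0,T;V)$, and that \eqref{growth} below holds. In case \eqref{Ra} they also assume $\delta V_R\subset V_R$ for $\delta\in(0,1)$.

\subsubsection{Preliminary results for the proof of Theorem \ref{inv}}

We use four standard facts, in which $\phi:V\to[0,\infty]$ is proper, convex, and l.s.c. Their proofs are recalled in the Appendix.
\begin{description}
\item[(F1) Compactness.] $K_M$ is compact in $C([0,T];V)$. If $z_n\in K_M$ and $z_n\to z$ uniformly, then $z_n'\wto z'$ in $L^p$.
\item[(F2) Chain rule.] If $u\in W^{1,p}(0,T;V)$, $\eta\in L^{p'}$, and $\eta\in\partial\phi(u)$ a.e., then $\phi(u)$ is absolutely continuous on $[0,T]$, with derivative $\la\eta,u'\ra$.
\item[(F3) Closedness.] Let $u_n\to u$ uniformly, $\eta_n\wto\eta$ in $L^{p'}$, and $\sup_n\int\phi(u_n)<\infty$. Suppose that
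\[
\limsup_{n}\int\theta\big(\phi(u_n)+\la\eta_n,a-u_n\ra-\phi(a)\big)\le0
\]
whenever $\phi(a)<\infty$ and $0\le\theta\in C^1_c(0,T)$, as is the case if $\eta_n\in\partial\phi(u_n)$ a.e. Then $\eta\in\partial\phi(u)$ a.e.
\item[(F4) Schaefer's theorem.] Let $W$ be a closed convex subset of a Banach space and $w_0\in W$. Let $\Gamma:W\to W$ be continuous and map bounded sets to relatively compact sets. If the solutions of $w=\alpha\Gamma(w)+(1-\alpha)w_0$, $\alpha\in[0,1]$, form a bounded set, then $\Gamma$ has a fixed point.
\end{description}
The next four lemmas require only (A1)--(A5).

\begin{lemma}[Minimizers]\label{min}
Fix $\eps>0$. For $w\in L^{p'}$, the functional $I_{\eps,w}$ has a unique minimizer $u_w$. The map $w\mapsto u_w\in C([0,T];V)$ is continuous and sends each bounded set into some $K_M$.
\end{lemma}

\begin{proof}
By (A2) and Young's inequality,
\[
I_{\eps,w}(z)\ge c_\eps\,\mathcal E(z)-C_\eps\big(1+\|w\|_{L^{p'}}^{p'}\big),\qquad c_\eps>0.
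\]
So, for $w$ in a bounded set, all curves that do at least as well as the constant $u_0$ lie in one $K_M$. On $K_M\times L^{p'}$ the function $(z,w)\mapsto I_{\eps,w}(z)$ is l.s.c., by (F1), the convexity of $\psi$, and Fatou's lemma. Hence a minimizer exists, and it is unique by strict convexity. If $w_n\to w$, any cluster point $z$ of $(u_{w_n})$ satisfies $I_{\eps,w}(z)\le\lim_n I_{\eps,w_n}(u_w)=I_{\eps,w}(u_w)$. Thus $z=u_w$.
\end{proof}

The next lemma replaces the Euler--Lagrange equation. For $\lambda\ge0$, let
\[
\mu_\lambda=\lambda\ee^{-\lambda t}\,\dd t+\ee^{-\lambda T}\delta_T .
\]
This is a probability measure on $[0,T]$, and $\int\ee^{-\lambda t}G'=\int G\,\dd\mu_\lambda-G(0)$ for absolutely continuous $G$. Integrals against $\mu_\lambda$ include the point $T$.

\begin{lemma}[Variational and energy inequalities]\label{ineq}
Let $u$ minimize $I_{\eps,w}$ and set $\xi=\dd\psi(u')$. If $0\le\theta\in C^1([0,T])$, $z\in W^{1,p}(0,T;V)$, $\mathcal E(z)<\infty$, and $\theta(0)(z(0)-u_0)=0$, then
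\begin{equation}\label{VI}
\int\theta\big(\varphi^1(u)+\la w-\xi,z-u\ra-\varphi^1(z)\big)\le\eps\int\big\la\xi,(\theta(z-u))'\big\ra .
\end{equation}
Moreover, for every $\lambda\ge0$,
\begin{equation}\label{EI}
\int\ee^{-\lambda t}\la(1-\eps\lambda)\xi-w,u'\ra+\int\varphi^1(u)\,\dd\mu_\lambda\le\varphi^1(u_0)+\eps\psi(0).
\end{equation}
\end{lemma}

\begin{proof}
Let $y=\ee^{t/\eps}\theta(z-u)$. For small $\delta>0$, the curve $u+\delta y\in K(u_0)$ is at each time a convex combination of $u$ and $z$. Minimality and the convexity of $\varphi^1$ give
\[
0\le\int\eps\ee^{-t/\eps}\,\frac{\psi(u'+\delta y')-\psi(u')}{\delta}+\int\theta\big(\varphi^1(z)-\varphi^1(u)-\la w,z-u\ra\big).
\]
Let $\delta\downarrow0$, using (A2) for dominated convergence. Since $\eps\ee^{-t/\eps}y'=\theta(z-u)+\eps(\theta(z-u))'$, we obtain \eqref{VI}.

Now extend $u$ by $u_0$ to negative times, and take $\theta=\ee^{-\lambda t}$ and $z=u(\cdot-h)$ with $0<h<T$. Let $E=\eps\psi(u')+\varphi^1(u)\ge0$. For $t<0$ this equals the right-hand side $E_0$ of \eqref{EI}. As $\la\xi,z'-u'\ra\le\psi(z')-\psi(u')$, inequality \eqref{VI} yields
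\begin{align*}
\int\theta\la(1-\eps\lambda)\xi-w,u-z\ra&\le\int\theta(t)\big(E(t-h)-E(t)\big)\,\dd t\\
&\le hE_0-(1-\ee^{-\lambda h})\int_0^{T-h}\theta E-\int_{T-h}^T\theta E .
\end{align*}
Use $E\ge\varphi^1(u)$, divide by $h$, and let $h\downarrow0$. Then $(u-z)/h\to u'$ in $L^p$. By lower semicontinuity,
$\liminf h^{-1}\int_{T-h}^T\theta\varphi^1(u)\ge\ee^{-\lambda T}\varphi^1(u(T))$. This proves \eqref{EI}.
\end{proof}

\begin{lemma}[Uniform bound]\label{bound}
There is $\eps_0>0$, and for each $B\ge0$ a constant $M$, with the following property. Let $\eps\le\eps_0$ and let $u$ minimize $I_{\eps,w}$, where
\[
w=\alpha\big(\eta^2+f(u)\big)+b,\qquad \alpha\in[0,1],\qquad \|b\|_{L^{p'}}\le B,
\]
and $\eta^2\in L^{p'}$ satisfies $\eta^2\in\partial\varphi^2(u)$ a.e. Then $\mathcal E(u)+\varphi^1(u(T))\le M$.
\end{lemma}

\begin{proof}
By (A2) and (A5) there are $c,C,L>0$ such that
\[
\la\xi,u'\ra\ge\psi(u')-\psi(0)\ge c|u'|^p-C,\qquad |f(u)|\le L(1+|u-u_0|^{p-1}).
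\]
Fix $\lambda>0$ with $L(p/\lambda)^{p-1}\le c/4$, and set $\eps_0=1/(2\lambda)$. Write $\|y\|_\lambda^p=\int\ee^{-\lambda t}|y|^p$ and $\Phi=\int\varphi^1(u)\,\dd\mu_\lambda$. Note that $\Phi<\infty$ by \eqref{EI}.

The function $\ee^{-\lambda t/p}|u-u_0|$ is at most the convolution on $(0,t)$ of $\ee^{-\lambda t/p}|u'|$ with $\ee^{-\lambda t/p}$. Hence $\|u-u_0\|_\lambda\le(p/\lambda)\|u'\|_\lambda$, and H\"older's inequality gives
\[
\int\ee^{-\lambda t}\big(|f(u)|+|b|\big)|u'|\le C(1+B)\|u'\|_\lambda+\frac c4\|u'\|_\lambda^p .
\]
By (F2) and (A4),
\[
\int\ee^{-\lambda t}\la\eta^2,u'\ra=\int\varphi^2(u)\,\dd\mu_\lambda-\varphi^2(u_0)\le k\Phi+C .
\]
Insert these bounds in \eqref{EI}. As $1/2\le1-\eps\lambda\le1$, we find
\[
\frac c4\|u'\|_\lambda^p+(1-k)\Phi\le C+C(1+B)\|u'\|_\lambda .
\]
Since $p>1$, $k<1$, and $\lambda>0$ is fixed, the claim follows.
\end{proof}

\begin{lemma}[The limit $\eps\to0$]\label{limit}
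Let $\eps_n\to0$, and let $u_n\in K_M$ minimize $I_{\eps_n,w_n}$. Assume that $u_n\to u$ uniformly, $w_n\wto w$ in $L^{p'}$, and $\int\la w_n,u_n'\ra\to\int\la w,u'\ra$. Then $w-\dd\psi(u')\in\partial\varphi^1(u)$ a.e.
\end{lemma}

\begin{proof}
By (A2) we may assume that $\xi_n=\dd\psi(u_n')\wto\xi$ in $L^{p'}$. Take in \eqref{VI} a constant $z\in X$ and $0\le\theta\in C^1_c(0,T)$. The right-hand side is $O(\eps_n)$, so (F3) gives $w-\xi\in\partial\varphi^1(u)$ a.e.

It remains to identify $\xi$. By \eqref{EI} with $\lambda=0$, the lower semicontinuity of $\varphi^1$, and (F2),
\[
\limsup_n\int\la\xi_n,u_n'\ra\le\int\la w,u'\ra+\varphi^1(u_0)-\varphi^1(u(T))=\int\la\xi,u'\ra .
\]
For $y\in L^p$ we can therefore pass to the limit in $\int\psi(y)\ge\int\psi(u_n')+\int\la\xi_n,y-u_n'\ra$, and get
\[
\int\psi(y)\ge\int\psi(u')+\int\la\xi,y-u'\ra .
\]
Thus $\xi$ is a subgradient at $u'$ of the G\^ateaux differentiable functional $y\mapsto\int\psi(y)$ on $L^p$. Hence $\xi=\dd\psi(u')$.
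\end{proof}

\subsubsection{Proof of Theorem \ref{inv}}

Fix $\eps=\eps_n\le\eps_0$, and let $\mathcal R'$ consist of the maps in $\mathcal R$ that satisfy \eqref{Ra}. Define
\[
W=\big\{w\in L^{p'}:\ I_{\eps,w}(Rz)\le I_{\eps,w}(z)\ \text{ for all }z\in K(u_0),\ R\in\mathcal R'\big\},
\]
so that $W=L^{p'}$ if $\mathcal R'$ is empty. As a function of $w$, each side of these inequalities is either identically $+\infty$ or continuous and affine. Therefore $W$ is closed and convex. By (R1) and \eqref{Ra}, it contains $w_0=F(u_0)$.

The uniqueness of the minimizer shows that, for $R\in\mathcal R$,
\begin{equation}\label{uniq}
I_{\eps,w}(Ru_w)\le I_{\eps,w}(u_w)\quad\Longrightarrow\quad u_w\in C([0,T];V_R).
\end{equation}
Indeed, $Ru_w=u_w$ a.e., the curve $u_w$ is continuous, and $V_R$ is closed. By \eqref{uniq} and \eqref{Ra}, the map
\[
\Gamma(w)=F(u_w)
\]
sends $W$ into $W$. By Lemma \ref{min} and (F1), it is continuous and maps bounded sets to relatively compact sets. Suppose that $w=\alpha\Gamma(w)+(1-\alpha)w_0$ with $\alpha\in[0,1]$. Lemma \ref{bound}, with $b=(1-\alpha)w_0$, gives $u_w\in K_M$, where $M$ is independent of $w$, $\alpha$, and $\eps$. Since $F(K_M)$ is compact, these $w$ form a bounded set.

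By (F4) there is $w_n\in W$ such that $u_n:=u_{w_n}\in K_M$ satisfies $w_n=F(u_n)$. The premise of \eqref{uniq} holds for $R\in\mathcal R'$ because $w_n\in W$, and for the other maps by \eqref{Rb}. So $u_n$ takes values in every $V_R$.

Along a subsequence, $u_n\to u\in K_M$ uniformly and $u_n'\wto u'$ in $L^p$. Then $w_n\to F(u)$ strongly in $L^{p'}$, and Lemma \ref{limit} gives
\[
\eta^1:=F(u)-\dd\psi(u')\in\partial\varphi^1(u)\quad\text{a.e.}
\]
Thus $u$ is a strong solution, with $\eta^2=\dd\varphi^2(u)$. It takes values in every $V_R$, since these sets are closed. \qed

\subsection{Main result 2: comparison principles}

We now recover \cite[Theorem 7]{Me}. The term $f(u)$ in \eqref{P} is replaced by a given $g\in L^{p'}$, and $\varphi^2$ need not be differentiable. Instead, for a nondecreasing function $\ell$ and all $a\in X$, assume that $\partial\varphi^2(a)\neq\emptyset$ and
\begin{equation}\label{growth}
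|\eta|^{p'}\le\ell(|a|)\big(\varphi^1(a)+1\big)\quad\text{for all }\eta\in\partial\varphi^2(a).
\end{equation}
Nonemptiness is automatic when $\varphi^2$ is real-valued, as it is in \cite{Me}. Let $V$ consist of real-valued functions, let $\{(a,b):a\le b\}$ be closed in $V\times V$, and let $W^{1,p}(0,T;V)$ be stable under the pointwise minimum $\wedge$ and maximum $\vee$. For $z\in W^{1,p}(0,T;V)$, with any initial value, set
\[
I_\eps(z)=\int\ee^{-t/\eps}\big(\eps\psi(z')+\varphi^1(z)-\varphi^2(z)-\la g,z\ra\big)
\]
if $\mathcal E(z)<\infty$, and $I_\eps(z)=+\infty$ otherwise.

\begin{theorem}[Comparison principle]\label{comp}
Assume \emph{(A1)--(A4)} and the conditions above. Let $v_0\in X$ satisfy $u_0\le v_0$. Suppose that, for each $\eps$ in a sequence $\eps_n\downarrow0$,
\begin{equation}\label{sub}
I_\eps(y\wedge z)+I_\eps(y\vee z)\le I_\eps(y)+I_\eps(z)\quad\text{for all }y\in K(u_0),\ z\in K(v_0).
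\end{equation}
Then there are strong solutions $u$ and $v$, starting from $u_0$ and $v_0$, such that $u(t)\le v(t)$ for all $t\in[0,T]$.
\end{theorem}

\subsubsection{Preliminary results for the proof of Theorem \ref{comp}}

By \eqref{growth}, for $a,b\in X$ with $|a|,|b|\le r$,
\begin{equation}\label{lip}
|\varphi^2(a)-\varphi^2(b)|\le\ell(r)^{1/p'}\big(\varphi^1(a)+\varphi^1(b)+1\big)^{1/p'}|a-b| .
\end{equation}

\begin{lemma}[Reduction to a given force]\label{red}
The functional $I_\eps$ attains its minimum on $K(u_0)$. Each minimizer $u$ also minimizes $I_{\eps,\eta^2+g}$ for some $\eta^2\in L^{p'}$ with $\eta^2\in\partial\varphi^2(u)$ a.e.
\end{lemma}

\begin{proof}
Existence follows as in Lemma \ref{min}: coercivity holds because $k<1$, and the $\varphi^2$ term is continuous on $K_M$ by \eqref{lip}.

Divide $(0,T)$ into $j$ equal intervals. On each of them, freeze $u$ at a time where $\varphi^1(u)$ does not exceed its mean over that interval. The resulting step functions $u_j$ converge uniformly to $u$, and $\int\varphi^1(u_j)\le\int\varphi^1(u)$. Step functions $\eta_j\in\partial\varphi^2(u_j)$ are then bounded in $L^{p'}$ by \eqref{growth}. By (F3), a weak cluster point $\eta^2$ lies in $\partial\varphi^2(u)$ a.e. Finally, for $z\in K(u_0)$ with $\mathcal E(z)<\infty$, the subgradient inequality gives
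\[
I_{\eps,\eta^2+g}(z)-I_{\eps,\eta^2+g}(u)\ge I_\eps(z)-I_\eps(u)\ge0 .\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{comp}}

Let $y_n$ and $z_n$ minimize $I_{\eps_n}$ on $K(u_0)$ and $K(v_0)$. The curves $u_n=y_n\wedge z_n$ and $v_n=y_n\vee z_n$ belong to $K(u_0)$ and $K(v_0)$. By \eqref{sub} they are minimizers too, and $u_n\le v_n$.

Let $\eta_n^2$ be given by Lemma \ref{red} for $u_n$. Lemma \ref{bound}, with $f=0$, $\alpha=1$, and $b=g$, bounds $\mathcal E(u_n)+\varphi^1(u_n(T))$ for large $n$. By (F1), \eqref{growth}, and (F3), along a subsequence $u_n\to u$ uniformly and $\eta_n^2\wto\eta^2$ in $L^{p'}$, with $\eta^2\in\partial\varphi^2(u)$ a.e. By (F2) and \eqref{lip},
\[
\int\la\eta_n^2,u_n'\ra=\varphi^2(u_n(T))-\varphi^2(u_0)\to\varphi^2(u(T))-\varphi^2(u_0)=\int\la\eta^2,u'\ra .
\]
Lemma \ref{limit}, with $w_n=\eta_n^2+g$, shows that $u$ is a strong solution. In the same way, a further subsequence of $(v_n)$ converges uniformly to a strong solution $v$ starting from $v_0$. Since the order is closed, $u\le v$. \qed

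\section{An application}\label{appl}

Here is an example in which the scaling condition $\delta V_R\subset V_R$ fails. Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, $V=L^p(\Omega)$, and $X=W^{1,m}(\Omega)$, with $p<dm/(d-m)^+$. Take
\[
\psi(a)=\frac1p\int_\Omega|a|^p,\qquad \varphi^1(a)=\frac1m\int_\Omega\big(|\nabla a|^m+|a|^m\big),\qquad \varphi^2=0 .
\]
Then \eqref{P} is the Neumann problem for
\[
|u_t|^{p-2}u_t-\operatorname{div}(|\nabla u|^{m-2}\nabla u)+|u|^{m-2}u=f(u).
\]
Fix $0<\beta<\gamma$. Let $f$, possibly nonlocal, satisfy (A5) and $\beta^{m-1}\le f(a)\le\gamma^{m-1}$ whenever $\beta\le a\le\gamma$. The truncation $Ra=\beta\vee(a\wedge\gamma)$ increases neither $|z_t|$ nor $|\nabla z|$. For $\beta^{m-1}\le w\le\gamma^{m-1}$ it does not increase $|s|^m/m-ws$ either, since this convex function of $s$ has its minimum in $[\beta,\gamma]$. So (R1) and \eqref{Ra} hold for every $u_0\in X$ with $\beta\le u_0\le\gamma$. Theorem \ref{inv} gives a strong solution with $\beta\le u\le\gamma$.

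\section{Appendix, standard facts}

These facts are classical; see \cite{Si} for (F1), \cite{Br,Co} for (F2) and (F3), and \cite{GD} for (F4).

\medskip\noindent\textbf{Integrability in $X$.}
On $X$, the functional $\varphi^1$ is finite, convex, and l.s.c., hence subdifferentiable. So (A3) gives $\varphi^1(a)\le C(1+|a|_X^m)$ as well as the stated lower bound. By (A1), $X$ is separable and $V^*$ is dense in $X^*$. By Pettis's theorem, a continuous curve in $V$ with values a.e. in $X$ is thus measurable in $X$. Hence $\int\varphi^1(z)<\infty$ if and only if $z\in L^m(0,T;X)$. Since $\partial\varphi^1\subset\partial_X\varphi^1$, every measurable $\eta^1\in\partial\varphi^1(z)$ then lies in $L^{m'}(0,T;X^*)$.

\medskip\noindent\textbf{Proof of (F1).}
Curves $z\in K_M$ satisfy $|z(t)-z(s)|\le M^{1/p}|t-s|^{1/p'}$. Every interval of length $h$ contains a time at which $\varphi^1(z)\le M/h$. So all values of these curves lie within $M^{1/p}h^{1/p'}$ of the compact set $\{\varphi^1\le M/h\}$. As $h$ is arbitrary, the values form a totally bounded set, and the Arzel\`a--Ascoli theorem applies. Reflexivity of $L^p$ gives the weak convergence of the derivatives. This and Fatou's lemma show that $K_M$ is closed.

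\medskip\noindent\textbf{Proof of (F2).}
The function $\phi(u)$ is integrable, since $0\le\phi(u)\le\phi(a)+\la\eta,u-a\ra$ for any $a$ in the domain of $\phi$. Let $s<t$ and $0<h<t-s$. Integrating the subgradient inequality gives
\[
\int_s^t\big\la\eta(r),u((r+h)\wedge t)-u(r)\big\ra\,\dd r\le h\,\phi(u(t))-\int_s^{s+h}\phi(u).
\]
Dividing by $h$ and letting $h\downarrow0$, we get $\phi(u(s))+\int_s^t\la\eta,u'\ra\le\phi(u(t))$. Reversing time gives the opposite inequality. As $\phi(u)$ is finite somewhere, it is finite everywhere, and the claim follows.

\medskip\noindent\textbf{Proof of (F3).}
By Fatou's lemma, $\phi(u)$ is integrable and $\int\theta(\phi(u)+\la\eta,a-u\ra-\phi(a))\le0$. Let $\theta$ concentrate at a common Lebesgue point $t$ of $\eta$ and $\phi(u)-\la\eta,u\ra$. These points do not depend on $a$, so $\eta(t)\in\partial\phi(u(t))$.

\medskip\noindent\textbf{Proof of (F4).}
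Schauder's theorem states that a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its range is relatively compact. Let $D$ be a closed ball centered at $w_0$ that contains all the solutions in its interior, and let $P$ be the radial retraction onto $D$. By convexity of $W$, Schauder's theorem applies to $P\circ\Gamma$ on $W\cap D$. The fixed point satisfies $w=\alpha\Gamma(w)+(1-\alpha)w_0$ for some $\alpha\in(0,1]$. If $\alpha<1$, then $w$ lies on the boundary of $D$, which is excluded.

\end{document}
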